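\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rd}{{\rm d}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\sD}{\mathsf D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
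\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-\baselineskip}{-0.5em}{\normalfont\bfseries\itshape}}
\makeatother

\title{Random band matrices:\\ the exact order of the largest eigenvector entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a real symmetric one-dimensional random band matrix of size $N$, with general subgaussian entries and any band width $W\ge N^\e$. We prove the following in the bulk of the spectrum.
\begin{enumerate}[(i)]
\item With probability $1-N^{-D}$, all normalized eigenvectors satisfy
$\|\psi\|_\infty^2\le C\big(\frac{\log N}{N}+\frac{(\log N)^2}{W^2}\big)$.
\item The entrywise semicircle law holds down to this same scale.
\item For Gaussian entries with a flat profile, the reverse of the inequality in (i) holds for some eigenvector, with a smaller constant and with probability tending to one.
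\end{enumerate}
In particular the mean-field bound $\|\psi\|_\infty^2\le C(\log N)/N$ holds for $W\ge c\sqrt{N\log N}$, and this condition cannot be weakened. The upper bounds come from following the Dirichlet form of the kernel $|G_{xy}|^2$ along a resampling dynamics. The lower bound comes from an almost isospectral deformation which preserves the band and concentrates one eigenvector.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Delocalization beyond power laws.}
A random band matrix of size $N$ has independent entries, which vanish at distance larger than a multiple of $W$ from the diagonal. Simulations \cite{CMI} and a supersymmetric computation \cite{FM} predict that its bulk eigenvectors occupy about $\min(N,W^2)$ sites. Bourgade, Yau and Yin \cite{BYY} expressed this prediction as
\begin{equation}\label{conj}
N^{-\tau}\le \min(N,W^2)\,\|\psi_k\|_\infty^2\le N^\tau\qquad\text{for every fixed }\tau>0 .
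\end{equation}
Their main theorem proves it for $W\ge N^{3/4+\e}$ and general entries, subject to a fourth moment condition.

The exponents in \eqref{conj} are now well understood. After the work of Dubova and Yang \cite{DY}, Yau and Yin \cite{YY} reached $W\ge N^{1/2+\e}$ for a Gaussian block model. Erd\H os and Riabov \cite{ER} covered the same range for general entries and profiles. For narrower bands, see \cite{TYY} for lower bounds on the localization length in Gaussian block models, and \cite{Sch,CPSS,Dro} for localization. Ghosal and Remy \cite{GR} proved quantum unique ergodicity in mean square for the complex Gaussian block model when $W^2/N\to\infty$, and described the critical window.

The ${\rm L}^\infty$ bounds in these works lose a small power of $N$ or $W$. In dimension two, Lai and Yang \cite{LY} reduced the loss to $(\log N)^{2+\oo(1)}$ for a Gaussian block model of polylogarithmic width. For Wigner matrices much more is known: the largest squared entry has order $(\log N)/N$ \cite{VW,BL}, and its tails and fluctuations are described in \cite{Osm}.

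This paper determines the corresponding order for one-dimensional band matrices. It is not $(\log N)/\min(N,W^2)$, but
\begin{equation}\label{order}
\frac{\log N}{N}+\frac{(\log N)^2}{W^2}.
\end{equation}
Two rare events combine in the second term. With probability $e^{-L}$ the envelope of an eigenvector concentrates on $W^2/L$ sites, and with a further probability $e^{-L}$ one squared entry exceeds the envelope by a factor $L$. The resulting tail $\exp(-cW|\psi(x)|)$ was predicted by Fyodorov and Mirlin from the nonlinear sigma model, see the review \cite{Mir}.

\subsection{A Dirichlet form along the characteristic flow.}
The upper bound \eqref{order} follows from a bound on the resolvent $G(z)=(H-z)^{-1}$ when $\im z$ is of order \eqref{order}. At this scale the natural small parameter is $c/\log N$. The union bound uses up this logarithm, so no other step may lose more than a constant.

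As in \cite{SW,DY,YY,ER}, we let the matrix grow while $z$ moves along a characteristic. The matrix $T_{xy}=|G_{xy}|^2$ then approximately solves $\partial_tT=TST$, where $S$ is the variance profile. The idea of closing the flow with the operator and Hilbert--Schmidt norms of blocks of $G$, without longer resolvent loops, is due to Lai and Yang \cite{LY}. We add three ingredients.
\begin{enumerate}[(i)]
\item We follow the whole Dirichlet form $\sum T_{xy}(k_x-k_y)^2$, in a weighted operator norm for which the linearized equation is stable. This plays the role of the sum-zero property in \cite{YY} and of the two-sided regularization in \cite{LY}.
\item We build the dynamics by resampling entries. It is a jump martingale whose law at time $t$ is exactly that of $\sqrt tH$, so no comparison with a Gaussian ensemble is needed. A different martingale embedding was used for Wigner matrices in \cite{SW}.
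\item We bound the operator norm of a block by the Gaussian change of measure from PAC-Bayesian statistics \cite{CG,Zhi}. This avoids the logarithm in matrix concentration inequalities.
\end{enumerate}

\subsection{Almost isospectral deformations.}
For the lower bound we write the joint law of the matrix and one eigenpair by the area formula, and we change variables. The main change of variables is an analogue, for periodic band matrices, of the double commutation of Jacobi operators \cite{GT}. It concentrates one eigenvector, and it is an orthogonal conjugation up to a small error of bounded rank. Hence it has a small cost, and it leaves most other eigenvectors almost unchanged. Since any of order $N$ eigenvectors can be chosen, matrices without a large eigenvector entry must be rare. Small deformations of the matrix were used earlier to prove localization \cite{Sch,CPSS,Dro}.

\subsection{The model and results.}
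Indices belong to $\Z_N$, and $|x-y|$ is the periodic distance.

\begin{definition}[Band matrix with band width $W$]\label{def}
Let $H$ be a real symmetric $N\times N$ matrix with centered entries, independent up to symmetry, and let $S_{xy}=\E H_{xy}^2$. We call $H$ a band matrix with band width $W\le N$ if $\sum_yS_{xy}=1$ for all $x$ and, for fixed constants $0<c_s\le1\le C_s$,
\begin{equation}\label{band}
\frac{c_s}{W}\,1_{|x-y|\le W}\le S_{xy}\le \frac{C_s}{W}\,1_{|x-y|\le C_sW},\qquad \E\, e^{c_sWH_{xy}^2}\le C_s .
\end{equation}
\end{definition}

This class contains the matrices of \cite{BYY}. We assume neither translation invariance nor their fourth moment condition, so Bernoulli entries are allowed. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues, let $(\psi_k)$ be an orthonormal eigenbasis, and set
$$
\mathfrak M_\kappa=\max\big\{\|\psi_k\|_\infty^2:\ |\lambda_k|\le2-\kappa\big\}.
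$$
Throughout the paper $\e,\kappa\in(0,1)$ are fixed, $N$ is large enough, and
\begin{equation}\label{range}
W\ge N^\e,\qquad \fa=\e/100,\qquad \log N\le L\le N^{\fa}.
\end{equation}
Constants $c,C$ depend only on $\e,\kappa,c_s,C_s$.

\begin{theorem}[Optimal delocalization]\label{main}
For every band matrix,
\begin{equation}\label{maineq}
\P\Big(\mathfrak M_\kappa> C\Big(\frac LN+\frac{L^2}{W^2}\Big)\Big)\le e^{-L}.
\end{equation}
The same bound holds for the maximum of $\|\psi_k\|_\infty^2$ over $\kappa N\le k\le(1-\kappa)N$.
\end{theorem}

The choice $L=D\log N$ gives the bound \eqref{order} with probability $1-N^{-D}$. Theorem \ref{main} rests on the following local law, where $m_{\rm sc}$ is the Stieltjes transform of the semicircle distribution.

\begin{theorem}[Local semicircle law]\label{local}
There are $\omega_0,C>0$ with the following property. Let $z=E+{\rm i}\eta$ with $|E|\le2-\kappa$ and $0<\eta\le1$, and set
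$$
\Phi=\frac1{N\eta}+\frac1{W\sqrt\eta}+N^{-2\fa}.
$$
If $L\Phi\le\omega_0$, then every band matrix satisfies
$$
\P\Big(\max_{x,y}|G_{xy}(z)-m_{\rm sc}(z)\delta_{xy}|>C\sqrt{L\Phi}\Big)\le e^{-3L}.
$$
\end{theorem}

For $2W<N$, let $\mathcal B$ be the space of real symmetric matrices with $H_{xy}=0$ when $|x-y|>W$. The \emph{Gaussian band matrix} has density proportional to $e^{-U}$ on $\mathcal B$, where $U(H)=\frac{W+1}2\tr H^2$. It satisfies Definition \ref{def} and belongs to the class considered in \cite{BYY}.

\begin{theorem}[Matching lower bound]\label{lower}
For the Gaussian band matrix and $\kappa\le1/2$,
$$
\P\Big(\mathfrak M_\kappa\ge c\Big(\frac LN+\frac{L^2}{W^2}\Big)\Big)\ge e^{-L},
$$
and for $L=\log N$ this probability tends to $1$. Hence, with probability tending to $1$,
$$
c\Big(\frac{\log N}{N}+\frac{(\log N)^2}{W^2}\Big)\le \mathfrak M_\kappa\le C\Big(\frac{\log N}{N}+\frac{(\log N)^2}{W^2}\Big).
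$$
\end{theorem}

Thus the delocalized regime contains a window, $\sqrt N\ll W\ll\sqrt{N\log N}$, in which the largest eigenvector entry is of larger order than for the GOE.

\begin{remark}
We do not identify the leading constant in \eqref{order}. The lower bound is proved only for the Gaussian band matrix, although we expect it for the whole class. We do not treat complex entries, or the heavier tails and long-range profiles allowed in \cite{ER}.
\end{remark}

\subsection{Organization of the paper.}
The paper has two parts. Section \ref{sec:dyn} defines the dynamics and reduces Theorems \ref{main} and \ref{local} to a bootstrap statement, Proposition \ref{boot}, which is proved in Section \ref{sec:an}. Section \ref{sec:low} proves Theorem \ref{lower}. Apart from textbook facts, we use three outside results: the Freedman and Hanson--Wright inequalities and a Minami estimate. Each is stated where it is first needed.

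\section{Resolvent dynamics under resampling}\label{sec:dyn}

\subsection{Notations.}
In this section and the next, $z$ is fixed as in Theorem \ref{local} and $m=m_{\rm sc}(z)$, so that $c\le\im m\le|m|<1$. An event has \emph{high probability} if its complement has probability at most $e^{-DL}$, with $D$ a large absolute constant. Since $L\ge\log N$, this allows union bounds over $N^{\OO(1)}$ events.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\circ$ for the entrywise product, $e_x$ for the coordinate vectors and $\one$ for the vector of ones. Inside a matrix product, a vector stands for the corresponding diagonal matrix. For a real symmetric $M$ we set
$$
\cD[M]=\diag(M\one)-M,\qquad\text{so that}\qquad\langle k,\cD[M]k\rangle=\frac12\sum_{x,y}M_{xy}(k_x-k_y)^2 .
$$
Let $Q=\cD[S]=1-S$. For $0\le t\le1$ define
$$
z(t)=-\frac1m-tm,\qquad u=u(t)=|m|^{-2}-t,\qquad u_*=u(1)=\frac{\eta}{\im m}.
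$$
Then $z(1)=z$, $\im z(t)=u\im m$ and $1-t\le u\le C$. Our control parameters are
$$
\Psi=\Psi(t)=\Phi\,(u_*/u)^{\fa},\qquad \omega=L\Psi\le\omega_0,\qquad q=2LW^{-1/2},\qquad\delta=W^{-1/3}.
$$
Since $\Psi\ge cN^{-3\fa}$, they satisfy, for fixed $\gamma>0$,
\begin{equation}\label{param}
\frac1{Nu}+\frac1{W\sqrt u}\le C\Psi,\qquad L^2q\le\delta\le\Psi^{10},\qquad\int_0^t\Psi(s)^\gamma\frac{\rd s}{u(s)}\le C_\gamma\Psi(t)^\gamma .
\end{equation}

We may assume that $|H_{xy}|\le q$. Indeed, let $\xi$ be an entry, and put $\xi^<=\xi1_{|\xi|\le q/2}$ and $\theta=4q^{-2}\E(\xi-\xi^<)^2\le e^{-cL^2}$. Replace $\xi$ by $\xi^<$ with probability $1-\theta$. With probability $\theta$ replace it by a variable with values $\pm(\E(\xi^<)^2+q^2/4)^{1/2}$ and mean $-(1-\theta)\E\xi^</\theta$, which exists because $|\E\xi^<|\le\theta q/2$. The new entry has the same mean and variance, satisfies \eqref{band} with other constants, and differs from $\xi$ with probability at most $2\theta$.

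\subsection{The variance profile.}
We need three deterministic facts.

\begin{lemma}\label{profile}
The spectrum of $S$ lies in $[-1+c,1]$. Moreover, for $0\le t\le1$ and all $x$,
\begin{equation}\label{resist}
\langle Se_x,(u+Q)^{-1}Se_x\rangle\le C\Psi,\qquad \|(1-tm^2S)^{-1}\|_{\ell^\infty\to\ell^\infty}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Cut $\Z_N$ into consecutive intervals $I_i$ of lengths between $W/4$ and $W/2$. Keeping only pairs in the same interval gives $\langle k,(1+S)k\rangle=\frac12\sum S_{xy}(k_x+k_y)^2\ge c\|k\|^2$.

Let $\bar k_i$ be the average of $k$ on $I_i$. By \eqref{band},
$$
\sum_i\sum_{x\in I_i}(k_x-\bar k_i)^2+W\sum_i(\bar k_{i+1}-\bar k_i)^2\le C\langle k,Qk\rangle .
$$
The maximum of $\bar k_i^2$ is at most its average plus $\sum_i|\bar k_{i+1}^2-\bar k_i^2|$. With $\|Se_x\|^2\le C/W$, this yields
$$
(Sk)_x^2\le C\Big(\frac{\|k\|^2}N+\frac{\|k\|\langle k,Qk\rangle^{1/2}}W\Big)\le C\Big(\frac1{Nu}+\frac1{W\sqrt u}\Big)\langle k,(u+Q)k\rangle .
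$$
The first bound in \eqref{resist} follows by duality.

The argument of $m^2$ stays away from $0$ modulo $2\pi$, so $R=(1-tm^2S)^{-1}$ satisfies $\|R\|\le C$. Let $\varrho_y=1+|y-x|/W$. We have $\|[\varrho,S]\|\le C$ and $\varrho R=R\varrho+tm^2R[\varrho,S]R$, hence $\|\varrho RSe_x\|\le CW^{-1/2}$. By Cauchy--Schwarz, $\|RSe_x\|_1\le C$. It remains to note that $R=1+tm^2RS$ is symmetric.
\end{proof}

Define
$$
\Theta=\Theta_t=(u+tQ)^{-1},\qquad P=P_t=\frac{u(u+Q)}{u_*+Q},\qquad\mathcal G=S(u_*+Q)^{-1}S,
$$
and for a matrix $M$ let $\|M\|_\star=\|P^{1/2}MP^{1/2}\|$. We have $\partial_t\Theta=\Theta S\Theta$, $(u_*+Q)^{-1}\le2+\mathcal G$ and $|\mathcal G_{xy}|\le C\Phi$. All these matrices are functions of $Q$, and $u+tQ$ is comparable to $u+Q$. One therefore checks on each eigenvalue of $Q$ that
\begin{gather}
P^{-1}\le\frac1u,\qquad u_*+Q\le CuP^{-1},\qquad \|\cD[\Theta]\|_\star\le C,\qquad P\le Cu+u^2\mathcal G,\label{Pbounds}\\
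\|P_t^{1/2}\Theta_t\Theta_s^{-1}P_s^{-1/2}\|\le C\qquad\text{whenever }u(t)\le 2u(s).\label{prop}
\end{gather}

\subsection{The resampling martingale.}
Start at time $t_0=N^{-10}$ from a copy of $H$. Independently for each pair $a\le b$, replace the entry $(a,b)$ by a fresh copy at rate $1/(2t)$. Call the result $H^{(t)}$, and set
$$
H_t=\sqrt t\,H^{(t)},\qquad G=(H_t-z(t))^{-1},\qquad T=G\circ\bar G,\qquad\Lambda=\max_{x,y}|G_{xy}-m\delta_{xy}| .
$$
At time $1$, $G$ has the law of $G(z)$. A jump of $H_t$ has the form $\xi E^{ab}$, where $|\xi|\le2q$ and $E^{ab}$ has ones at $(a,b)$ and $(b,a)$ and zeros elsewhere. A prime denotes a value just after a jump. We write $\cJ[\,\cdot\,]$ for the integral over all possible jumps against their rates.

The jumps of the entry $(a,b)$ have mean rate $-(H_t)_{ab}/(2t)$. This cancels the growth of $\sqrt t$, so $H_t$ is a martingale. Their second moment rate is
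$$
\wt S_{ab}=\tfrac12\big(S_{ab}+(H^{(t)}_{ab})^2\big).
$$
Let $\wt Q=\cD[\wt S]$, $\wh S=\wt S+q\,{\rm Id}$ and $\|M\|_{\wh S}^2=\sum_{a,b}\wh S_{ab}|M_{ab}|^2$.

Each process below is the sum of an integrated \emph{drift} and a martingale, the compensated sum of its jumps. The \emph{variance rate} of a scalar or vector process $Z$ is $\cJ\|Z'-Z\|^2$. For a real symmetric matrix it is $\sup_{\|k\|=1}\cJ\|(Z'-Z)k\|^2$. Freedman's inequality, in the form of \cite{Tro}, states that a martingale $\cM$ started at $0$, with jumps at most $b$ and integrated variance rate at most $V$, satisfies
\begin{equation}\label{freed}
\P\big(\sup_t\|\cM_t\|\ge\lambda\big)\le CN\exp\Big(-\frac{c\lambda^2}{V+b\lambda}\Big).
\end{equation}
It is stated there in discrete time, and it applies to our processes, which jump finitely often, by discretization. In particular $\sup_t\|\cM_t\|\le C(\sqrt{LV}+Lb)$ with high probability.

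\begin{lemma}\label{sparse}
With high probability there are at most $N^3$ jumps and, for all $t$,
\begin{equation}\label{Stilde}
\|(\wt S-S)\one\|_\infty\le\delta,\qquad -\delta(u_*+Q)\le\wt Q-Q\le\delta(u_*+Q).
\end{equation}
These bounds imply $\|\wt S-S\|+\|\wh S-S\|\le C\delta$.
\end{lemma}

\begin{proof}
The number of jumps is Poisson with mean $\OO(N^2\log N)$. Given the jump times and locations, each successive state has the law of $H$, so it suffices to treat one state. The first bound is Bernstein's inequality. For the second, write
$$
(u_*+Q)^{-1/2}\cD[H\circ H](u_*+Q)^{-1/2}=\sum_{a<b}H_{ab}^2w_{ab}w_{ab}^T,\qquad w_{ab}=(u_*+Q)^{-1/2}(e_a-e_b).
$$
The terms are independent, nonnegative and of norm at most $Cq^2$, and the mean of the sum is at most $1$. Apply \eqref{freed} with $b=V=Cq^2$.
\end{proof}

\begin{lemma}[Evolution of $G$ and $T$]\label{gen}
Suppose $\Lambda\le1$ and \eqref{Stilde} holds. A jump changes $G$ into $G'=G-G\tau G$, where $\tau$ is symmetric and has at most four nonzero entries, each $\OO(q)$. For any vectors $w_{cd}$ not depending on the jump,
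\begin{equation}\label{jumpvar}
\cJ\Big\|\sum_{c,d}\tau_{cd}w_{cd}\Big\|^2\le C\sum_{c,d}\wh S_{cd}\|w_{cd}\|^2 .
\end{equation}
The drift of $G$ is $G\Gamma G$, with $|\Gamma_{ab}|\le C(\Lambda+\delta)(\wt S_{ab}+\delta_{ab})$. The drift of $T$ is
\begin{equation}\label{driftT}
T\wt ST+2\re\big(\bar G\circ G\Gamma G\big)+\mathcal C+\mathcal R,\qquad\mathcal C_{xy}=\sum_{a\ne b}\wt S_{ab}G_{xa}\bar G_{xb}G_{by}\bar G_{ay},
\end{equation}
where $|\mathcal C_{xy}|\le(T\wt ST)_{xy}$ and $|\mathcal R_{xy}|\le Cq\,(T(\wt S+1)T)_{xy}$.
\end{lemma}

\begin{proof}
By the resolvent identity,
$$
\tau=\xi E^{ab}(1+\xi GE^{ab})^{-1}=\xi E^{ab}-\xi^2E^{ab}GE^{ab}+\OO(|\xi|^3),
$$
and $\tau$ is supported on $\{a,b\}^2$. Hence $\cJ|\tau_{cd}|^2\le C\wh S_{cd}$, which gives \eqref{jumpvar}. Between jumps $\partial_tG=-G(H_t/(2t)+m)G$. Therefore $\Gamma=-H_t/(2t)-m-\cJ\tau$, that is,
$$
\Gamma_{aa}=\sum_b\wt S_{ab}G_{bb}-m+\OO(q),\qquad\Gamma_{ab}=\wt S_{ab}(G_{ab}+\OO(q))\quad(a\ne b).
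$$
The drift of $T_{xy}$ is $2\re\bar G_{xy}(G\Gamma G)_{xy}+\cJ|(G\tau G)_{xy}|^2$. Replacing $\tau$ by $\xi E^{ab}$ in the last term gives $T\wt ST+\mathcal C$, and $\mathcal R$ is the error. Both bounds follow from Cauchy--Schwarz.
\end{proof}

\subsection{Main estimate.}
Let $\chi_x(y)=W^{-1}1_{|x-y|\le2C_sW}$. Then
\begin{equation}\label{chi}
S_{ab}\le C\chi_a(b),\qquad S_{ab}\le C\sum_c\chi_c(a)\chi_c(b),\qquad\sum_c\chi_c(a)\le C .
\end{equation}
We follow the quantities
$$
\Delta=\cD[T-\Theta],\qquad v^x=T\chi_x\in\R^N,\qquad B_{xy}=\chi_x^{1/2}G\chi_y^{1/2}\in\mathbb C^{N\times N}.
$$

\begin{proposition}\label{boot}
There are constants $K$ and $\omega_0$ such that, with high probability, for all $t\in[t_0,1]$ and all $x,y$,
\begin{align*}
&{\rm(B1)}\ \ \|\Delta\|_\star\le\omega^{1/8},&&{\rm(B2)}\ \ \|v^x\|^2\le K\Psi/u,&&{\rm(B3)}\ \ \|B_{xy}\|_\HS^2\le K^2\Psi,\\
&{\rm(B4)}\ \ \|B_{xy}\|\le K^3\Psi,&&{\rm(B5)}\ \ \|v^x\|_\infty\le K^3\Psi,&&{\rm(B6)}\ \ \Lambda\le K^2\sqrt\omega .
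\end{align*}
\end{proposition}

The proof occupies Section \ref{sec:an}. We first deduce the two upper bounds.

\begin{proof}[Proof of Theorems \ref{local} and \ref{main}]
Theorem \ref{local} is (B6) at $t=1$. Take $\eta=C_0(L/N+L^2/W^2)$, with $C_0$ so large that $L\Phi\le\omega_0$. Apply Theorem \ref{local} on an $\eta$-net of $[-2+\kappa,2-\kappa]$, which has fewer than $N$ points. If $E$ is in the net and $|\lambda_k-E|\le\eta$, then
$$
\psi_k(x)^2\le2\eta\im G_{xx}(E+{\rm i}\eta)\le C\eta .
$$
This proves \eqref{maineq}, with failure probability $e^{-2L}$.

Now apply Theorem \ref{local} with $\eta=N^{-\fa}$ at $N$ equally spaced energies in $[-2+\kappa',2-\kappa']$. Outside an event of probability $e^{-2L}$, we get $N^{-1}\tr G=m_{\rm sc}+\oo(1)$ on this whole segment. Integrating the imaginary part shows that every subinterval contains its semicircular proportion of the eigenvalues, up to $\oo(1)$. For $\kappa'$ small in terms of $\kappa$, it follows that $|\lambda_k|\le2-\kappa'$ whenever $\kappa N\le k\le(1-\kappa)N$. This gives the last assertion of Theorem \ref{main}.
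\end{proof}

\section{Analysis of the flow}\label{sec:an}

At time $t_0$ we have $\|G-m\|\le CN^{-4}$ and $\|P\|\le CN$, so the left sides of (B1)--(B6) are $\OO(1/W)$. Let $t_*\le1$ be the first time at which one of (B1)--(B6), or one of the conclusions of Lemma \ref{sparse}, fails, with $t_*=1$ if there is none. We show that with high probability (B1)--(B6) hold on $[t_0,t_*]$ with their right sides halved. By right continuity and Lemma \ref{sparse}, this proves Proposition \ref{boot}.

Constants $C$ do not depend on $K$, while $C_K$ may. We choose $K$ large and then $\omega_0$ small in terms of $K$. Drifts, jumps and variance rates are estimated at times $t<t_*$. We apply \eqref{freed} to martingales stopped at $t'\wedge t_*$, where $t'$ is one of the $\OO(\log N)$ times with $u(t')=2^ju_*$. For every $t$ there is such a time $t'\ge t$ with $u(t)\le2u(t')$.

\subsection{A priori estimates.}
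Let $Y_x=G\chi_x^{1/2}$, so that $v^x$ is the diagonal of $Y_xY_x^*$. Ward's identity reads $G\bar G=\im G/(u\im m)$. For $t<t_*$ it gives
\begin{gather}
(G\bar G)_{ab}=\frac{\delta_{ab}+\OO(\Lambda)}u,\qquad\|G\|+\|T\|+\|Ge_a\|^2+\|v^x\|_1\le\frac Cu,\label{ward}\\
\|Y_x\|^2\le\frac{CK^3\Psi}u,\qquad\|Y_xY_x^*\|_\HS^2\le\frac{CK^2\Psi}{u^2}.\label{Ybounds}
\end{gather}
Since $(T\one)_a=(G\bar G)_{aa}$ and $\Theta\one=\one/u$, we also have
\begin{equation}\label{Top}
\|T-\Theta\|\le C_K\omega^{1/8}/u,\qquad\|\Gamma\|\le C_K\sqrt\omega .
\end{equation}

\begin{lemma}\label{apriori}
For $t<t_*$ and arbitrary matrices $Z$ and $M$,
\begin{align}
\|\diag(\wh Se_b)^{1/2}G\|^2&\le C_K\sqrt\omega/u,\qquad\|GZ\|_{\wh S}^2\le C_K\sqrt\omega\,\|Z\|_\HS^2/u,\label{K1}\\
\sum_{x,c,d}\wh S_{cd}T_{xc}|M_{dx}|^2&\le C_K\Psi\|M\|_\HS^2+C\delta u^{-1/2}\sum_x\|Me_x\|_4^2,\label{K2}\\
\|Y_xZY_y^T\|_{\wh S}^2&\le C_K\Psi^3\|Z\|_\HS^2/u .\label{K3}
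\end{align}
\end{lemma}

\begin{proof}
Let $s=\diag(\wh Se_b)$. The matrix $s^{1/2}(\im G)s^{1/2}$ has diagonal entries $\OO(q)$, and its off-diagonal part has Hilbert--Schmidt norm $\OO(\Lambda)$. Ward's identity gives the first bound in \eqref{K1}. Applying it to each column of $Z$ gives the second.

For \eqref{K2}, write $\wh S=S+(\wh S-S)$. In the first part use $(TS)_{xd}\le Cv^d_x\le C_K\Psi$. In the second use $\|\wh S-S\|\le C\delta$ and $\|Te_x\|\le Cu^{-1/2}$.

We split \eqref{K3} in the same way. By \eqref{chi}, (B4) and \eqref{Ybounds}, the part with $S$ is at most
$$
C\sum_c\|B_{cx}ZB_{yc}\|_\HS^2\le C_K\Psi^2\|Y_xZ\|_\HS^2\le C_K\Psi^3\|Z\|_\HS^2/u .
$$
The number $|(Y_xZY_y^T)_{ab}|^2$ is the scalar product of a tensor depending only on $a$, of norm $v^x_a$, with a tensor depending only on $b$, of norm at most $\|Z\|^2v^y_b$. So the part with $\wh S-S$ is at most $C\delta\|Z\|^2\|v^x\|\|v^y\|$. We conclude by (B2) and \eqref{param}.
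\end{proof}

\subsection{The Dirichlet form.}
The following lemma is the central step.

\begin{lemma}\label{dir}
For $t<t_*$, the drift of $\Delta$ is $\Theta S\Delta+\Delta S\Theta+\mathcal F$, with $\|\mathcal F\|_\star\le C_K\omega^{1/4}/u$. The jumps of $P^{1/2}\Delta P^{1/2}$ have norm $\OO(q)$, and its variance rate is at most $C_K(\Psi+\Phi\sqrt\omega)/u$.
\end{lemma}

Before proving it, we improve (B1). The drift of $\Theta^{-1}\Delta\Theta^{-1}$ is $\Theta^{-1}\mathcal F\Theta^{-1}$. Multiply this process on both sides by $P_{t'}^{1/2}\Theta_{t'}$, and use \eqref{prop}, \eqref{param} and \eqref{freed}. Since $L\Phi\le1$, we obtain with high probability
$$
\|\Delta\|_\star\le C_K\Big(\omega^{1/4}+\sqrt{L\Psi+L\Phi\sqrt\omega}+Lq\Big)\le C_K\omega^{1/4}\le\tfrac12\omega^{1/8}\qquad(t\le t_*).
$$

\begin{proof}[Proof of Lemma \ref{dir}]
Fix a real vector $k$ with $\langle k,P^{-1}k\rangle=1$. Let $A=[G,k]$, $r=T\one$, and
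$$
\alpha_a=\sum_xT_{ax}(k_x-k_a),\qquad\beta_a=\sum_xT_{ax}(k_x-k_a)^2,\qquad\mu_{cd}=\sum_{x,y}T_{xc}T_{dy}(k_x-k_y)^2 .
$$
We have $\alpha=-\cD[T]k$ and $\|\cD[T]\|_\star\le C$. So \eqref{Pbounds} and \eqref{Stilde} give
\begin{equation}\label{kbounds}
\sum_a\beta_a=\|A\|_\HS^2=2\langle k,\cD[T]k\rangle\le C,\qquad\|\alpha\|^2\le\frac Cu,\qquad\langle k,(u_*+Q+\wt Q)k\rangle\le Cu .
\end{equation}
Since $\mu_{cd}\le Cu^{-1}(\beta_c+\beta_d)+Cu^{-2}(k_c-k_d)^2$, it follows that
\begin{equation}\label{musum}
\sum_{c,d}(\wt S_{cd}+\delta_{cd})\mu_{cd}\le C/u .
\end{equation}
For any vector $\phi$ we have $\|Ge_c\circ\phi\|_1^2\le C\|\phi\|^2/u$. The last bound in \eqref{Pbounds} therefore gives
\begin{equation}\label{nash}
\|P^{1/2}(Ge_c\circ\phi)\|^2\le Cu\|\phi\|^2 .
\end{equation}
By duality $\sum_xT_{xc}k_x^2\le Cu$, and hence $\mu_{cd}\le C$.

\medskip\noindent\emph{First step: the main drift.}
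Expanding $k_x-k_y=(k_x-k_a)+(k_a-k_b)+(k_b-k_y)$ gives
$$
\langle k,\cD[T\wt ST]k\rangle=\sum_{a,b}\wt S_{ab}\Big(\beta_ar_b+\tfrac12r_ar_b(k_a-k_b)^2+2\alpha_ar_b(k_a-k_b)-\alpha_a\alpha_b\Big).
$$
By \eqref{kbounds}, the sum of the absolute values of the terms is $\OO(1/u)$. Thus, by \eqref{ward}, we may replace $r_a$ and $r_b$ by $1/u$ at the cost $\OO(\Lambda/u)$. The result is
$$
u^{-1}\langle\beta,\wt S\one\rangle+u^{-2}\langle k,\wt Qk\rangle+2u^{-1}\langle\alpha,\wt Qk\rangle-\langle\alpha,\wt S\alpha\rangle .
$$
By \eqref{Stilde}, removing the tildes costs $\OO(\delta/u)$. What remains is the quadratic form of
$$
u^{-2}-(u^{-1}-\cD[T])S(u^{-1}-\cD[T])=u^{-2}-(\Theta-\Delta)S(\Theta-\Delta).
$$
Subtracting $\partial_t\cD[\Theta]=u^{-2}-\Theta S\Theta$ leaves $\Theta S\Delta+\Delta S\Theta-\Delta S\Delta$. Finally $\|\Delta S\Delta\|_\star\le\|\Delta\|_\star^2/u\le\omega^{1/4}/u$.

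\medskip\noindent\emph{Second step: the other terms in \eqref{driftT}.}
The term containing $\Gamma$ contributes
$$
\re\tr A^*[G\Gamma G,k]=\re\tr A^*\big(A\Gamma G+G\Gamma A+G[\Gamma,k]G\big).
$$
The first two traces are at most $C\|\Gamma\|/u$. By the entrywise bound on $\Gamma$ and \eqref{K1}, the third is at most
$$
C_K\sqrt\omega\,\langle k,\wt Qk\rangle^{1/2}\|GA^*G\|_{\wh S}\le C_K\sqrt\omega/u .
$$
For $\mathcal C$, expand $k_x-k_y=(k_x-k_a)-(k_y-k_a)$ to get
$$
\langle k,\cD[\mathcal C]k\rangle=\sum_{a\ne b}\wt S_{ab}\Big(\re\big(G(k-k_a)^2\bar G\big)_{ab}(G\bar G)_{ba}-|(A\bar G)_{ab}|^2\Big).
$$
Here $|(G(k-k_a)^2\bar G)_{ab}|\le\beta_a+2\beta_b+C(k_a-k_b)^2/u$ and $|(G\bar G)_{ba}|\le C\Lambda/u$. So the sum is at most $C_K\sqrt\omega/u$ in absolute value, by \eqref{kbounds} and \eqref{K1}. The contribution of $\mathcal R$ is $\OO(q/u)$ by \eqref{musum}. This proves the bound on $\mathcal F$.

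\medskip\noindent\emph{Third step: the jumps.}
Let $A'=[G',k]$. From $\mu_{cd}\le C$ we get $\|A'-A\|_\HS\le Cq$. Hence $\langle k,\Delta k\rangle$ jumps by $\OO(q)$. From \eqref{jumpvar} and \eqref{musum} we also get $\cJ\|A'-A\|_\HS^2\le C/u$. Next,
$$
\big((\Delta'-\Delta)k\big)_x=-\re\sum_{c,d}\tau_{cd}\,G_{xc}\,\big(G(\bar A+\bar A')\big)_{dx},
$$
and we must bound $\cJ\|P^{1/2}(\Delta'-\Delta)k\|^2$. Write $A+A'=2A+(A'-A)$. By \eqref{nash} and \eqref{ward}, the part with $A'-A$ contributes at most $Cq^2\cJ\|A'-A\|_\HS^2\le Cq^2/u$.

For the other part let $M=G\bar A$, with rows $\phi^d$. Then $\|M\|_\HS^2\le Cu^{-2}$ and
$$
\sum_x\|Me_x\|_4^2\le\sum_x\|Me_x\|_\infty\|Me_x\|\le Cu^{-3/2}.
$$
By \eqref{jumpvar} and \eqref{Pbounds}, this part contributes at most
$$
Cu\sum_{x,c,d}\wh S_{cd}T_{xc}|M_{dx}|^2+Cu^2\sum_d\big\langle\phi^d,\big(\mathcal G\circ\bar G\diag(\wh Se_d)G\big)\phi^d\big\rangle .
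$$
The first term is at most $C_K\Psi/u$ by \eqref{K2}. Since $\mathcal G\ge0$, Schur's inequality gives $\|\mathcal G\circ Z\|\le\max_x\mathcal G_{xx}\|Z\|$. So the second term is at most $C_K\Phi\sqrt\omega/u$ by \eqref{K1}.
\end{proof}

\subsection{Block averages.}
We now improve (B2). Write $v=v^x$ and $X=Y_xY_x^*$. Since $X\ge0$, we have $|X_{ab}|^2\le v_av_b$. Hence
$$
\|X\|_{\wh S}\le C\|v\|,\qquad\|Xe_a\|^2\le C/u,\qquad\sum_a\|Xe_a\|_4^2\le C\|v\|/u .
$$
Apply \eqref{driftT} to the vector $\chi_x$. By \eqref{resist}, the leading term satisfies
$$
\|\Theta Sv\|\le\|v\|_1\max_y\|\Theta Se_y\|\le C\sqrt\Psi\,u^{-3/2}.
$$
The remaining terms are
\begin{gather*}
\|(T\wt S-\Theta S)v\|+\|\mathcal R\chi_x\|\le C_K\omega^{1/8}\|v\|/u,\qquad
\Big(\sum_a|(G\Gamma X)_{aa}|^2\Big)^{1/2}\le Cu^{-1/2}\|\Gamma\|\|X\|_\HS,\\
\|\mathcal C\chi_x\|\le\sup_{\|k\|=1}\|Gk\bar G\|_{\wh S}\|X\|_{\wh S}\le C_K\omega^{1/4}\|v\|/u .
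\end{gather*}
Each is at most $C_K\omega^{1/8}\sqrt\Psi u^{-3/2}$. So the drift of $v$ has norm at most $C\sqrt\Psi u^{-3/2}$. A jump of $v$ is
$$
v'_a-v_a=-2\re\sum_{c,d}\tau_{cd}G_{ac}X_{da}+\sum_{c,d,c',d'}\tau_{cd}\bar\tau_{c'd'}G_{ac}\bar G_{ac'}X_{dd'},
$$
and has norm at most $Cqu^{-1/2}$. By \eqref{jumpvar}, \eqref{K2} and \eqref{Ybounds}, the first sum has variance rate at most $C_K\Psi^2/u^2$. The second has variance rate at most $Cq^2\|v\|^2/u$. Thus, with high probability,
$$
\sqrt u\,\|v\|\le C\sqrt\Psi+C_K\sqrt L\,\Psi+CLq\le C\sqrt\Psi\qquad(t\le t_*).
$$
This improves (B2) when $K$ is large.

For (B3), write $B=B_{xy}$, so that $\|B\|_\HS^2=\langle\chi_x,T\chi_y\rangle$. In \eqref{driftT}, the terms $T\wt ST$, $\mathcal C$ and $\mathcal R$ contribute at most $C\|v^x\|\|v^y\|\le CK\Psi/u$. By H\"older's inequality and \eqref{Ybounds}, the term with $\Gamma$ contributes at most
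$$
2\|B\|_\HS\|Y_x^T\Gamma Y_y\|_\HS\le C_K\sqrt\omega\,\Psi/u .
$$
A jump of $\|B\|_\HS^2$ equals $-2\re\sum_{c,d}\tau_{cd}(Y_x\bar BY_y^T)_{cd}+\|Y_x^T\tau Y_y\|_\HS^2=\OO(q)$. By \eqref{jumpvar} and \eqref{K3}, the variance rate is at most $C_K\Psi^4/u+Cq^2\|v^x\|\|v^y\|\le C_K\Psi^4/u$. Hence, with high probability,
$$
\|B\|_\HS^2\le CK\Psi+C_K\sqrt L\,\Psi^2+CLq\le\tfrac12K^2\Psi\qquad(t\le t_*).
$$

\subsection{The operator norm of a block.}
The drift of $B_{xy}$ is $Y_x^T\Gamma Y_y$, and its integral has norm at most $C_K\sqrt\omega\,\Psi$. Let $\cM$ be the martingale part of $B_{xy}$, stopped at $t'\wedge t_*$. The next lemma therefore improves (B4).

\begin{lemma}
With high probability, $\sup_t\|\cM_t\|\le CK^{11/4}\Psi(t')$.
\end{lemma}

\begin{proof}
Set $\ell=K^{-7/2}/\Psi(t')$ and $V=K^9\Psi(t')^3$. We have $\ell\ge L$ when $\omega_0$ is small. For $w_1,w_2\in\R^N$, the scalar martingale $w_1^T\cM w_2$ has variance rate at most
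\begin{equation}\label{rate}
C\sum_{a,b}\wh S_{ab}|(Y_xw_1)_a|^2|(Y_yw_2)_b|^2 .
\end{equation}
Its jumps are $\OO(q)$ as long as
\begin{equation}\label{sup}
\|Y_xw_1\|_\infty\le1,\qquad\|Y_yw_2\|_\infty\le1 .
\end{equation}

Let $\pi_{p_1,p_2}$ be the Gaussian law of $(w_1,w_2)$ with mean $(p_1,p_2)$ and covariance $\ell^{-1}{\rm Id}$. Fix a trajectory of the matrix process and real unit vectors $p_1,p_2$. Put $f_a=|(Y_xp_1)_a|^2$ and $g_a=|(Y_yp_2)_a|^2$. Then
$$
f_a\le v^x_a,\qquad\|f\|_1\le CK^3\Psi/u,\qquad\|Sf\|_\infty\le CK^6\Psi^2,\qquad\|Sv^x\|_\infty\le CK^2\Psi,
$$
and likewise for $g$ and $v^y$. The $\pi_{p_1,p_2}$-average of \eqref{rate} is thus
$$
C\Big\langle f+\frac{v^x}\ell,\wh S\Big(g+\frac{v^y}\ell\Big)\Big\rangle\le\frac Cu\Big(K^9\Psi^3+\frac{K^5\Psi^2}\ell+\frac{K^2\Psi}{\ell^2}\Big)+C\delta\|v^x\|\|v^y\| .
$$
Its integral up to $t'\wedge t_*$ is at most $C_1V$, with $C_1$ independent of $K$.

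Call $(w_1,w_2)$ \emph{regular} if the integral of \eqref{rate} is at most $100C_1V$ and \eqref{sup} holds before $t'\wedge t_*$. Regular pairs have $\pi_{p_1,p_2}$-measure at least $0.98$. For the first condition this is Markov's inequality. For the second, $(Y_xw_1)_a$ is Gaussian with mean $\oo(1)$ and variance at most $L^{-2}$, and we take a union bound over $a$ and over a polynomial grid of times containing the jump times.

Let $\Omega$ be the random set of regular pairs with $\sup_t|w_1^T\cM_tw_2|\ge\lambda$, where $\lambda=C_2\sqrt{\ell V}=C_2K^{11/4}\Psi(t')$. Note that $q\lambda\le V$. For a fixed pair, apply \eqref{freed} to the martingale stopped when regularity fails. If $C_2$ is large, the pair belongs to $\Omega$ with probability at most $e^{-(D+3)\ell}$. By Fubini's theorem and Markov's inequality, $\pi_{0,0}(\Omega)\le e^{-3\ell}$ with high probability. The density of $\pi_{p_1,p_2}$ with respect to $\pi_{0,0}$ has second moment $e^{2\ell}$. So on this event
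$$
\pi_{p_1,p_2}(\Omega)\le e^{-\ell/2}\qquad\text{for all unit vectors }p_1,p_2 .
$$

Suppose that $|p_1^T\cM_tp_2|\ge\lambda$ for some $t$. This number is the modulus of the average of the four values $(p_1\pm g_1)^T\cM_t(p_2\pm g_2)$, for any $g_1,g_2$. Hence $|w_1^T\cM_tw_2|\ge\lambda$ on a set of $\pi_{p_1,p_2}$-measure at least $1/4$, and $\pi_{p_1,p_2}(\Omega)\ge0.23$. This is a contradiction, so $\|\cM_t\|\le2\lambda$ for all $t$.
\end{proof}

\subsection{Individual entries.}
It remains to improve (B5) and (B6). A jump changes each entry of $G$ by $\OO(q)$, so these two bounds hold up to and including $t_*$ with doubled right sides. The bounds (B3) and (B4) hold there by the previous steps.

We use the Hanson--Wright inequality \cite{RV}. If $\zeta$ has independent centered entries of bounded subgaussian norm, and $M$ is independent of $\zeta$, then with high probability
\begin{equation}\label{HW}
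|\zeta^TM\zeta-\E_\zeta\zeta^TM\zeta|\le C(\sqrt L\|M\|_\HS+L\|M\|),\qquad\|M\zeta\|\le C(\|M\|_\HS+\sqrt L\|M\|).
\end{equation}
Fix $a$ and write $H_te_a=\chi_a^{1/2}\zeta$. The matrix $G^{(a)}=G-Ge_ae_a^TG/G_{aa}$ is the resolvent of the minor without site $a$, padded with zeros, so it is independent of $\zeta$. A union bound over the states of the process and a polynomial grid of times lets us apply \eqref{HW} for all $t$ at once.

The block $B^{(a)}_{xy}=\chi_x^{1/2}G^{(a)}\chi_y^{1/2}$ differs from $B_{xy}$ by a rank one matrix of norm at most $C(v^x_av^y_a)^{1/2}\le C_K\Psi$. Therefore $\|B^{(a)}_{xy}\|\le C_K\Psi$ and $\|B^{(a)}_{xy}\|_\HS^2\le CK^2\Psi$. From $Ge_a=G_{aa}(e_a-G^{(a)}\chi_a^{1/2}\zeta)$ we obtain
$$
v^x_a=\|\chi_x^{1/2}Ge_a\|^2\le C\big(W^{-1}+K^2\Psi+C_KL\Psi^2\big)\le CK^2\Psi,
$$
which improves (B5). The same identity and this new bound give, for $b\ne a$,
$$
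|G_{ab}|\le C\sqrt L\,\|\chi_a^{1/2}G^{(a)}e_b\|\le CK\sqrt\omega .
$$
Finally let $g_a=G_{aa}-m$. Schur's formula and \eqref{HW} give
$$
\frac1{G_{aa}}=(H_t)_{aa}-z(t)-\zeta^TB^{(a)}_{aa}\zeta=\frac1m-t(Sg)_a+\OO(K\sqrt\omega+C_K\omega).
$$
Hence $\|(1-tm^2S)g\|_\infty\le CK\sqrt\omega+C_K\omega$. By \eqref{resist}, $\Lambda\le CK\sqrt\omega$. This improves (B6) and completes the proof of Proposition \ref{boot}. \qed

\section{Eigenvectors with a large entry}\label{sec:low}

This section proves Theorem \ref{lower}. Here $H$ is the Gaussian band matrix, and the notation is independent of Sections \ref{sec:dyn} and \ref{sec:an}. Fix $1\le\sigma\le N^{\fa}$ and set
$$
\varrho=\max\Big(\frac\sigma W,\frac WN\Big),\qquad h=\frac{\sigma\varrho}W=\max\Big(\frac{\sigma^2}{W^2},\frac\sigma N\Big),\qquad n=\lfloor N/2\rfloor .
$$
The \emph{mass} of a set $I$ for a vector $\psi$ is $\|\psi1_I\|^2/\|\psi\|^2$. We say that $H'$ is \emph{close} to $H$ if
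\begin{equation}\label{close}
H'=O^T(H+R)O,\qquad O\text{ orthogonal},\qquad\|O-1\|_\HS^2\le C\log N,\qquad\tr|R|\le C\sqrt{\sigma/W}.
\end{equation}

\subsection{The law of an eigenpair.}
Almost surely the spectrum is simple and no eigenvector has a zero entry. Consider triples $(M,\lambda,\psi)$ with $M\in\mathcal B$, $|\lambda|\le1$ and $M\psi=0$, where $\psi$ is defined up to a scalar. We write $H=M+\lambda$. Define a measure on triples by
$$
\mu(\mathcal A)=\E\sum_{k:|\lambda_k|\le1}\psi_k(0)^2\,1\{(H-\lambda_k,\lambda_k,\psi_k)\in\mathcal A\}.
$$
The equation $M\psi=0$ determines the diagonal of $M$. Normalizing $\psi_o=1$ at some site $o$, put
$$
\rd\mathfrak m=\prod_{\{x,y\}:\,0<|x-y|\le W}\rd M_{xy}\prod_{x\ne o}\frac{\rd\psi_x}{|\psi_x|}=\delta_0(M\psi)\,\rd M\prod_{x\ne o}\rd\psi_x .
$$
This measure does not depend on $o$. Let $M^{(x)}$ be $M$ without row and column $x$.

\begin{lemma}\label{KR}
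The measure $\mu$ is a constant multiple of $|\det M^{(0)}|\,e^{-U(M+\lambda)}\,\rd\lambda\,\rd\mathfrak m$.
\end{lemma}

\begin{proof}
Fix the off-diagonal entries. Apply the area formula to the map from $(\lambda,(\log|\psi_x|)_{x\ne o})$ to the diagonal entries $H_{xx}=\lambda-\sum_{y\ne x}H_{xy}\psi_y/\psi_x$. Its Jacobian matrix is $-\psi^{-1}M\psi$ with column $o$ replaced by $\one$. Let $\det'M$ be the product of the nonzero eigenvalues. Since $\adj M=(\det'M)\psi\psi^T/\|\psi\|^2$, the Jacobian is $|\det'M|$. The same formula gives $\det M^{(0)}=(\det'M)\psi_0^2/\|\psi\|^2$.
\end{proof}

\subsection{Concentrating the envelope.}
Let edge $j$ join the sites $j$ and $j+1$. Define a map from functions of sites to functions of edges by
$$
(\sD w)_j=\frac{w_{j+1}}{\psi_{j+1}}-\frac{w_j}{\psi_j}.
$$
For $0<|x-y|\le W$, let $\iota_{xy}$ be the indicator vector of the edges on the short arc between $x$ and $y$. Because $M\psi=0$,
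\begin{equation}\label{factor}
M=\sD^T\cM\sD,\qquad\cM=-\sum_{\{x,y\}}M_{xy}\psi_x\psi_y\,\iota_{xy}\iota_{xy}^T .
\end{equation}
The matrices $\iota_{xy}\iota_{xy}^T$ form a basis of the symmetric matrices on edges with band width $W-1$. So we may use $(\psi,\cM)$ as coordinates.

Consider the arcs $I_1=\{1,\dots,n\}$ and $I_2=\{n+1,\dots,N-1\}$. For an edge $j$ touching $I_i$, let $f_j$ be the fraction of the mass of $I_i$ that lies between site $0$ and edge $j$. Thus $f_{-1}=f_0=0$ and $f_n=1$. For $t\ge0$, define $\mathsf A_t(M,\lambda,\psi)=(M',\lambda,\psi')$ by
$$
\gamma_j=1+tf_j,\qquad\psi'_x=\frac{\psi_x}{\sqrt{\gamma_{x-1}\gamma_x}},\qquad\cM'=\gamma^{-1}\cM\gamma^{-1}.
$$
Let $\bar\rho(x)$ be $W/N$ plus the mass of the sites within distance $W$ of $x$ or of $x+n$, and let $\bar\rho=\bar\rho(0)$.

\begin{lemma}\label{moveA}
The map $\mathsf A_t$ is injective and preserves $\mathfrak m$. It divides each $\|\psi1_{I_i}\|^2$ by $1+t$, and $\det M'^{(0)}$ is a polynomial of degree at most $2$ in $t$.

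Suppose that $N\ge10W$, $\|M\|\le C$, both arcs have mass at least $c$, $1\le t\le N$ and $t\bar\rho\le3\sigma/W$. Then $|U(H')-U(H)|\le C\sigma$, and $H'$ is close to $H$.
\end{lemma}

\begin{proof}
\emph{First step: the measure.} By \eqref{factor}, $\prod\rd M_{xy}$ is a constant multiple of $\prod_x|\psi_x|^{-2W}\rd\cM$. The map multiplies these two factors by $\prod_j\gamma_j^{2W}$ and $\prod_j\gamma_j^{-2W}$ respectively.

Normalize $\psi_0=1$ and let $F=\|\psi1_{I_1}\|^2$. Up to a constant,
$$
\prod_{x\in I_1}\frac{\rd\psi_x}{|\psi_x|}=\frac{\rd F}F\,\frac{\rd f_1\cdots\rd f_{n-1}}{\prod_{x=1}^n(f_x-f_{x-1})}.
$$
The map sends $F$ to $F/(1+t)$, and $f_j$ to $\varphi(f_j)$, where $\varphi(f)=(1+t)f/(1+tf)$. This M\"obius map satisfies $\varphi(f)-\varphi(g)=\sqrt{\varphi'(f)\varphi'(g)}\,(f-g)$ and $\varphi'(0)\varphi'(1)=1$. So the displayed measure is preserved. The arc $I_2$ is treated in the same way. These formulas also show injectivity.

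\medskip\noindent\emph{Second step: the determinant.} The Cauchy--Binet formula applied to \eqref{factor} gives $\det M^{(0)}=\langle\one,(\adj\cM)\one\rangle\prod_{x\ne0}\psi_x^{-2}$. Consequently
$$
\det M'^{(0)}=\langle\gamma,(\adj\cM)\gamma\rangle\prod_{x\ne0}\psi_x^{-2},
$$
which is quadratic in $t$.

\medskip\noindent\emph{Third step: the Gaussian weight.} Take $\|\psi\|=1$ from now on. We have $M'=\sD'^T\cM\sD'$, where $(\sD'w)_j=\gamma_j^{-1}(w_{j+1}/\psi'_{j+1}-w_j/\psi'_j)$. A direct computation gives
\begin{equation}\label{gram}
\sD'\sD'^T=\sD\sD^T+\diag(J),\qquad J_j=\frac{c_{j+1}-c_j}{\gamma_j},\qquad c_x=\frac{\gamma_x-\gamma_{x-1}}{\psi_x^2}.
\end{equation}
The function $c_x$ vanishes at $0$, is constant on each arc, and is $\OO(t)$. So $J$ is supported on the three edges $-1,0,n$, and $|J_j|\le Ct$. For any of these edges,
$$
\sD^T\cM e_j=-\sum_{j-W<x\le j<y\le j+W}M_{xy}(\psi_xe_y-\psi_ye_x).
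$$
Similarly $\cM_{jj'}$ is, up to sign, the bilinear form of a rectangular submatrix of $M$, evaluated on restrictions of $\psi$ to sites near $j$. Therefore
\begin{equation}\label{cut}
\|\sD^T\cM e_j\|^2+|\cM_{jj'}|\le C\bar\rho,\qquad j,j'\in\{-1,0,n\}.
\end{equation}
By \eqref{gram} and cyclicity of the trace,
$$
\tr M'-\tr M=\sum_jJ_j\cM_{jj},\qquad\tr M'^2-\tr M^2=2\sum_jJ_j\|\sD^T\cM e_j\|^2+\sum_{j,j'}J_jJ_{j'}\cM_{jj'}^2 .
$$
Both differences are $\OO(t\bar\rho)=\OO(\sigma/W)$. This gives $|U(H')-U(H)|\le C\sigma$.

\medskip\noindent\emph{Fourth step: the conjugation.} Let $d_j,d'_j$ be the rows of $\sD,\sD'$. By \eqref{gram}, the families $(d_j)_{0<j<n}$ and $(d'_j)_{0<j<n}$ have the same Gram matrix. They span the orthogonal complements of $\psi1_{I_1}$ and $\psi'1_{I_1}$ in $\R^{I_1}$. Let $O$ act on $\R^{I_1}$ as the isometry with $Od'_j=d_j$ which maps the direction of $\psi'1_{I_1}$ to that of $\psi1_{I_1}$. Define $O$ likewise on $\R^{I_2}$, and let $Oe_0=e_0$.

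The matrix $Z=\sD'O^T-\sD$ vanishes outside the rows $-1,0,n$. By \eqref{gram}, these rows of $Z$ are orthogonal to all the other $d_j$, and they vanish at site $0$. So they lie in the span of $\psi1_{I_1}$ and $\psi1_{I_2}$. Since $|\langle d_j,\psi1_{I_i}\rangle|\le1$, $|\langle d'_j,\psi'1_{I_i}\rangle|\le1$ and $\|\psi'1_{I_i}\|^2\ge c/t$, we get $\|Z\|\le C\sqrt t$. Hence
$$
R=OM'O^T-M=Z^T\cM\sD+\sD^T\cM Z+Z^T\cM Z
$$
has rank at most $6$, and $\|R\|\le C\sqrt{t\bar\rho}$ by \eqref{cut}.

It remains to bound $O-1$. Let $F_j=\psi_1^2+\dots+\psi_j^2$. The Gram--Schmidt procedure turns $(d_j)_{0<j<n}$ into
$$
\nu_j=\frac{F_j\sgn(\psi_{j+1})e_{j+1}-|\psi_{j+1}|\,\psi1_{\{1,\dots,j\}}}{\sqrt{F_jF_{j+1}}},
$$
and $(d'_j)$ into the analogous vectors $\nu'_j$, with $O\nu'_j=\nu_j$. We have
$$
\|\nu_j-\sgn(\psi_{j+1})e_{j+1}\|^2=2-2\sqrt{F_j/F_{j+1}}\le\log(F_{j+1}/F_j).
$$
The same bound holds for $\nu'_j$, because $F'_{j+1}/F'_j\le F_{j+1}/F_j$. So the indices with $F_j\ge N^{-3}$ contribute $\OO(\log N)$ to $\sum_j\|\nu_j-\nu'_j\|^2$. If $F_{j+1}<N^{-3}$, the explicit formula gives $\|\nu_j-\nu'_j\|\le CtN^{-3}$. At most one index is in neither case. The arc $I_2$ is symmetric, and $\|O-1\|_\HS^2\le C\log N$ follows.
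\end{proof}

\subsection{Raising one entry.}
Let $I_\pm=\pm\{1,\dots,W\}$ and $a_\pm=\psi1_{I_\pm}/\|\psi1_{I_\pm}\|^2$. Split the column $Me_0$ into $b_-=(Me_0)1_{I_-}$ and $b_+=Me_0-b_-$. For $s\in\R$ put $\hat s=s\|\psi-\psi_0e_0\|$. Define $\mathsf B_s(M,\lambda,\psi)=(M',\lambda,\psi')$, for the representative with $\psi_1>0$, by
$$
\psi'=\psi+\hat se_0,\qquad M'=M-\hat s\sum_\pm\Big(b_\pm a_\pm^T+a_\pm b_\pm^T-\langle b_\pm,\psi'\rangle a_\pm a_\pm^T\Big).
$$

\begin{lemma}\label{moveB}
The map $\mathsf B_s$ is injective and preserves $\mathfrak m$, and $\det M'^{(0)}/\psi_0'^2$ is a polynomial of degree at most $8$ in $s$.

Suppose that $\|M\|\le C$ and that both $I_\pm$ have mass at least $c\varrho$. Then $H'$ is close to $H$, with $O=1$, for $|s|\le10\sqrt h$. For all such $s$ of one of the two signs, $U(H')\le U(H)+C\sigma$.
\end{lemma}

\begin{proof}
The correction is supported on $\{0,\dots,W\}^2\cup I_-^2$, so $M'\in\mathcal B$. For fixed $\psi$, the formula defines a linear map of all of $\mathcal B$. It fixes $M_{00}$, changes the rest of row $0$ by a multiple of $M_{00}$, and changes the other entries by linear functions of row $0$. So it has determinant one. It also satisfies $M'\psi'=M\psi$ identically. In the normalization $\psi_1=1$, the map $\psi\mapsto\psi'$ is a shear. This proves injectivity and the invariance of $\mathfrak m$.

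We have $\det M'^{(0)}/\psi_0'^2=\det M'^{(1)}/\psi_1^2$. Moreover $M'-M=\hat sR_1+\hat s^2R_2$ has its range in a fixed space of dimension at most four. This gives the bound on the degree.

For $\|\psi\|=1$, the assumptions give $\|R_1\|\le C\varrho^{-1/2}$, $\|R_2\|\le C\varrho^{-1}$ and $\hat s^2/\varrho\le100\sigma/W$. Hence \eqref{close} holds, and $U(H')-U(H)=\hat s(W+1)\tr(HR_1)+\OO(\sigma)$. Choose the sign for which the first term is not positive.
\end{proof}

\subsection{Stability of the other eigenvectors.}
Let $\eta=W^{-1/6}/N$. Let $\mathcal E$ be the set of matrices $H\in\mathcal B$ such that
\begin{enumerate}[(a)]
\item $\|H\|\le C$, and at least $N/2$ eigenvalues lie in $[-1,1]$;
\item at most $NW^{-1/7}$ eigenvalues have another eigenvalue within distance $2\eta$;
\item $\mathfrak M_{1/2}\le h/20$.
\end{enumerate}
Condition (a) holds with probability $1-\oo(1)$. The norm bound follows by cutting $H$ into Gaussian blocks of size $\OO(W)$. The count follows from the semicircle law obtained in the proof of Theorem \ref{main}.

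For (b) we use the Minami estimate of Peled, Schenker, Shamis and Sodin \cite{PSSS}. Let $H_0$ be a deterministic real symmetric matrix, and let $V_j$ be independent GOE matrices with off-diagonal variance $1/N_j$, of sizes $N_j$ summing to $N$. Then the number $\mathcal N$ of eigenvalues of $H_0+\bigoplus_jV_j$ in an interval $I$ satisfies $\E\,\mathcal N(\mathcal N-1)\le(CN|I|)^2$. Our matrix is the sum of $c\bigoplus_jV_j$, with $W/2\le N_j\le W$, and of an independent matrix. So the expected number of eigenvalues in $[-C,C]$ with a neighbor within $2\eta$ is $\OO(N^2\eta)$, and (b) holds with probability $1-\oo(1)$. Hence
\begin{equation}\label{PE}
\P(\mathcal E)\ge1-\oo(1)-p,\qquad p=\P(\mathfrak M_{1/2}>h/20).
\end{equation}

We measure the total weight of the large entries of a matrix by
$$
\Sigma(H)=\sum_{k:|\lambda_k|\le1}\sum_x\psi_k(x)^2\,1\{\psi_k(x)^2\ge h/2\}.
$$

\begin{lemma}\label{stable}
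If $H\in\mathcal E$ and $H'$ is close to $H$, then $\Sigma(H')\le CNW^{-1/7}$.
\end{lemma}

\begin{proof}
Let $\lambda'_l,\phi_l$ be the ordered eigenvalues and the eigenvectors of $H+R$. Those of $H'$ are $\lambda'_l$ and $\psi'_l=O^T\phi_l$. Call $l$ \emph{good} if $\lambda_l$ has no neighbor within $2\eta$ and $|\lambda'_l-\lambda_l|\le\eta$. Lidskii's inequality gives $\sum_l|\lambda'_l-\lambda_l|\le\tr|R|\le W^{-1/3}$. So at most $2NW^{-1/7}$ indices are not good.

Below, sums over $(j,l)$ run over good $l$ and $j\ne l$. For each $j$ we have $\sum_l(\lambda'_l-\lambda_j)^{-2}\le C\eta^{-2}$, since the good eigenvalues are $2\eta$-separated from all others. For a unit vector $w$, Cauchy--Schwarz then gives
$$
\sum_{j,l}\frac{|\langle\psi_j,w\rangle\langle w,\phi_l\rangle\langle\psi_j,\phi_l\rangle|}{|\lambda'_l-\lambda_j|}\le\Big(\sum_{j,l}\frac{\langle\psi_j,w\rangle^2}{(\lambda'_l-\lambda_j)^2}\Big)^{1/2}\Big(\sum_{j,l}\langle w,\phi_l\rangle^2\langle\psi_j,\phi_l\rangle^2\Big)^{1/2}\le\frac C\eta .
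$$
Now use $(\lambda'_l-\lambda_j)\langle\psi_j,\phi_l\rangle=\langle\psi_j,R\phi_l\rangle$ and the spectral decomposition of $R$. We obtain $\sum_{j,l}\langle\psi_j,\phi_l\rangle^2\le C\eta^{-1}\tr|R|$. With suitable signs of the eigenvectors, it follows that
$$
\sum_{l\text{ good}}\|\psi'_l-\psi_l\|^2\le CNW^{-1/6}+2\|O-1\|_\HS^2\le CNW^{-1/6}.
$$
If $l$ is good and $|\lambda'_l|\le1$, then $\psi_l(x)^2\le h/20$ for all $x$ by (c). In that case $\psi'_l(x)^2\ge h/2$ implies $\psi'_l(x)^2\le4(\psi'_l(x)-\psi_l(x))^2$. Summing over $x$ and good $l$, and adding $1$ for each other index, proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{lower}.}
Call a site $x$ \emph{balanced} for $\psi$ if the windows $\{x,\dots,x+W\}$ and $\{x-W,\dots,x\}$ both have mass at least $c_0\bar\rho(x)$, and the arcs $\{x,\dots,x+n\}$ and $\{x+n+1,\dots,x+N\}$ both have mass at least $c_0$.

For a small absolute constant $c_0$, the balanced sites of any vector have mass at least $1/2$. To see this, cut $\Z_N$ into intervals $I$ of lengths between $W/2$ and $W$. The sites of $I$ whose right window is too light all lie in the right window of the leftmost of them. So their mass is at most $c_0\max_I\bar\rho$, and $\sum_I\max_I\bar\rho\le C$. The left windows are treated in the same way, and so are the arcs, using four intervals of length about $N/4$.

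Let $\mathcal A$ be the set of triples for which $H\in\mathcal E$ and site $0$ is balanced. Let $\mathcal A'$ be the set of triples for which site $0$ has mass at least $h/2$ and $\Sigma(H)\le CNW^{-1/7}$. The law of $H$, the set $\mathcal E$ and the function $\Sigma$ are translation invariant. Averaging over the site therefore gives
\begin{equation}\label{twosets}
\mu(\mathcal A)\ge\tfrac14\P(\mathcal E),\qquad\mu(\mathcal A')=\frac1N\E\big[\Sigma\,1\{\Sigma\le CNW^{-1/7}\}\big]\le CW^{-1/7}p .
\end{equation}

We now map $\mathcal A$ into $\mathcal A'$ in two steps. In each we use the following consequence of Lagrange interpolation. If a polynomial has degree at most $d\le8$, its modulus at $0$ is at most $C$ times its largest modulus at any $d+1$ of the points $\theta,2\theta,\dots,10\theta$, for every $\theta\ne0$.

\medskip\noindent\emph{First step.} If $\bar\rho\ge\sigma/W$, do nothing. Otherwise $W^2<\sigma N$. Let $\theta\ge1$ be the largest power of $2$ with $\theta\bar\rho\le\sigma/W$. Then Lemma \ref{moveA} applies for $t\in\{\theta,2\theta,3\theta\}$. For one of these values, $\mathsf A_t$ multiplies the density in Lemma \ref{KR} by at least $ce^{-C\sigma}$, and we apply this map. For $\|\psi\|=1$ we have $\|\psi'\|^2\le\psi_0^2+1/t\le2/t$, and $\psi_x'^2\ge\psi_x^2/2$ for $|x|\le W$. So in both cases, after this step, the two windows at site $0$ have mass at least $c\varrho$.

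\medskip\noindent\emph{Second step.} If site $0$ now has mass at least $h$, do nothing. Otherwise both $I_\pm$ have mass at least $c\varrho-h\ge c\varrho/2$, and Lemma \ref{moveB} applies. Take the sign given by that lemma and $|s|\in\{2,\dots,10\}\sqrt h$. For each of these values $\psi_0'^2\ge\psi_0^2/2$, and site $0$ gets mass at least $h/2$. For one of them, $\mathsf B_s$ multiplies the density by at least $ce^{-C\sigma}$, and we apply this map.

\medskip
The final matrix is close to the initial one, so the final triple lies in $\mathcal A'$ by Lemma \ref{stable}. Only $\OO(\log N)$ different maps have been used, and each is injective and preserves $\rd\lambda\,\rd\mathfrak m$. Hence
$$
\mu(\mathcal A)\le Ce^{C\sigma}(\log N)\,\mu(\mathcal A').
$$
Together with \eqref{PE} and \eqref{twosets}, this gives
$$
\big(1+e^{C\sigma}W^{-1/8}\big)\,p\ge1-\oo(1).
$$
Choose $\sigma=cL$, with $c$ so small that $C\sigma\le\e L/16$. Then $p\ge e^{-L}$, and $p\to1$ when $L=\log N$. Since $h/20\ge c(L/N+L^2/W^2)$ and $\mathfrak M_\kappa\ge\mathfrak M_{1/2}$, both lower bounds follow. The matching upper bound is Theorem \ref{main}. \qed

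\begin{thebibliography}{99}
\bibitem{BL} L. Benigni and P. Lopatto, Optimal delocalization for generalized Wigner matrices, \emph{Adv. Math.} 396 (2022).
\bibitem{BYY} P. Bourgade, H.-T. Yau and J. Yin, Random band matrices in the delocalized phase, I: Quantum unique ergodicity and universality, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{CMI} G. Casati, L. Molinari and F. Izrailev, Scaling properties of band random matrices, \emph{Phys. Rev. Lett.} 64 (1990).
\bibitem{CG} O. Catoni and I. Giulini, Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression, preprint (2017).
\bibitem{CPSS} G. Cipolloni, R. Peled, J. Schenker and J. Shapiro, Dynamical localization for random band matrices up to $W\ll N^{1/4}$, \emph{Comm. Math. Phys.} 405 (2024).
\bibitem{Dro} R. Drogin, Localization of one-dimensional random band matrices, preprint (2025).
\bibitem{DY} S. Dubova and K. Yang, Quantum diffusion and delocalization in one-dimensional band matrices via the flow method, preprint (2024).
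\bibitem{ER} L. Erd\H os and V. Riabov, The zigzag strategy for random band matrices, arXiv:2506.06441.
\bibitem{FM} Y. V. Fyodorov and A. D. Mirlin, Scaling properties of localization in random band matrices: a $\sigma$-model approach, \emph{Phys. Rev. Lett.} 67 (1991).
\bibitem{GT} F. Gesztesy and G. Teschl, Commutation methods for Jacobi operators, \emph{J. Differential Equations} 128 (1996).
\bibitem{GR} P. Ghosal and G. Remy, Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices, arXiv:2611.15085.
\bibitem{LY} X. Lai and F. Yang, Localization lengths for two-dimensional random band matrices: exponential lower bounds, arXiv:2609.24426.
\bibitem{Mir} A. D. Mirlin, Statistics of energy levels and eigenfunctions in disordered systems, \emph{Phys. Rep.} 326 (2000).
\bibitem{Osm} M. Osman, Precise delocalisation and Gumbel laws for eigenvectors of Wigner matrices, arXiv:2609.11630.
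\bibitem{PSSS} R. Peled, J. Schenker, M. Shamis and S. Sodin, On the Wegner orbital model, \emph{Int. Math. Res. Not.} (2019).
\bibitem{RV} M. Rudelson and R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{Sch} J. Schenker, Eigenvector localization for random band matrices with power law band width, \emph{Comm. Math. Phys.} 290 (2009).
\bibitem{SW} P. von Soosten and S. Warzel, Random characteristics for Wigner matrices, \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{Tro} J. A. Tropp, Freedman's inequality for matrix martingales, \emph{Electron. Commun. Probab.} 16 (2011).
\bibitem{TYY} S. K. Truong, F. Yang and J. Yin, On the localization length of finite-volume random block Schr\"odinger operators, preprint (2025).
\bibitem{VW} V. Vu and K. Wang, Random weighted projections, random quadratic forms and random eigenvectors, \emph{Random Structures Algorithms} 47 (2015).
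\bibitem{YY} H.-T. Yau and J. Yin, Delocalization of one-dimensional random band matrices, arXiv:2501.01718.
\bibitem{Zhi} N. Zhivotovskiy, Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle, \emph{Electron. J. Probab.} 29 (2024).
\end{thebibliography}

\end{document}
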